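\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The antipode criterion for coassociative Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Zhang and Zhuang proved that the enveloping bialgebra of a
coassociative Lie algebra has an antipode exactly when the underlying
coalgebra is locally conilpotent. We give a short proof, valid over any
field, that uses only linear algebra and the
Poincar\'e--Birkhoff--Witt theorem. A failure of conilpotency produces
a nonzero abelian eigenspace, and a single linear functional shows that
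such an eigenspace is incompatible with an antipode.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

A coassociative Lie algebra is a Lie algebra $L$ with a compatible
coassociative map $\delta:L\to L\otimes L$. Adding $\delta$ to the usual
coproduct turns the universal enveloping algebra $U(L)$ into a new
bialgebra. These objects were introduced by Wang, Zhang and Zhuang in
\cite{WZZ1}, and were used in \cite{WZZ2} to classify connected Hopf
algebras of Gelfand--Kirillov dimension four.

Throughout, $k$ is an arbitrary field and $L$ may have any dimension
over $k$. The purpose of this note is to give a simpler proof of the
following result, which is \cite[Theorems 0.1 and 2.5]{WZZ1} when $k$ is
algebraically closed.

\begin{theorem}[Theorem \ref{thm2.3}]
\label{thm0.1}
A coassociative Lie algebra $L$ is locally conilpotent if and only if
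the bialgebra $U(L)$ has an antipode. In this case $U(L)$ is connected.
\end{theorem}

The terminology is recalled in Section \ref{sec1}, and the proof
occupies Section \ref{sec2}.

The substantial half of the theorem is that an antipode forces
conilpotency. The only earlier proof known to us is the one in
\cite{WZZ1}. It uses finite dimensional subcoalgebras and the radicals
of their duals to find a nontrivial simple subcoalgebra, which the
Wedderburn theorem identifies with a matrix coalgebra. It then passes to
the associated graded ring of a matrix algebra over $U(L)$ and concludes
from the nonvanishing of the generic determinant.

We need none of these steps. For $f\in L^*$, let $K$ be the
$(-1)$-eigenspace of the operator $(\id\otimes f)\delta$ on $L$. The
compatibility condition makes $K$ abelian, so $f$ extends to a
functional $\chi$ on $U(L)$ with $\chi(uy)=\chi(u)f(y)$ for $y\in K$.
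Applying $\chi$ to the antipode axiom gives $K=0$. An induction on the
rank of the tensor $\delta(x)$ then shows that every $x\in L$ is
conilpotent. The Poincar\'e--Birkhoff--Witt (PBW) theorem is the only
result that we quote without proof.

Several ingredients have earlier sources. Lemma \ref{lem2.1} is a form of
Nakayama's lemma. Lemma \ref{lem2.2} is a coordinate-free version of
\cite[Lemma 3.1(a)]{WZZ1}, which serves there to prove rigidity results
and plays no part in the proof of Theorem \ref{thm0.1}. Behind the use of
$\chi$ lies the classical fact that a Hopf algebra is a simple Hopf
module over itself \cite{Sw,Ra}; see Remark \ref{rem2.4}. The antipode is
constructed by the standard geometric series of Sweedler and Takeuchi
\cite{Sw,Ta}; see also \cite[Lemma 5.2.10]{Mo} and \cite{GG}. Our
contribution is the argument with the eigenspace $K$, which replaces the
structure theory of coalgebras and the determinant.

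\section{Definitions}
\label{sec1}

The three definitions in this section come from \cite[Section 1]{WZZ1}.
We first state the PBW theorem \cite[Chapter V, Section 2]{Ja}: if $L$ is
a Lie algebra over a field and $B$ is a totally ordered basis of $L$,
then the \emph{ordered monomials}
$$e_1e_2\cdots e_m,\qquad m\geq 0,\quad e_i\in B,\quad
e_1\leq e_2\leq\cdots\leq e_m,$$
form a basis of $U(L)$. In particular $L$ is a subspace of $U(L)$.

\begin{definition}
\label{def1.1}
A \emph{coassociative Lie algebra} is a Lie algebra $L$ with a linear map
$\delta:L\to L\otimes L$ such that
\begin{enumerate}
\item[(a)]
$(\delta\otimes\id)\delta=(\id\otimes\delta)\delta$, and
\item[(b)]
for all $a,b\in L$, with commutators taken in $U(L)\otimes U(L)$,
$$\delta([a,b])=[a\otimes 1+1\otimes a,\delta(b)]
+[\delta(a),b\otimes 1+1\otimes b]+[\delta(a),\delta(b)].$$
\end{enumerate}
\end{definition}

We write $\delta(x)=x_1\otimes x_2$, with a finite sum understood. In
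(b), the left-hand side and the first two terms on the right belong to
$L\otimes L$. Hence
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
[\delta(a),\delta(b)]\in L\otimes L\qquad\text{for all }a,b\in L.
\end{equation}

\begin{definition}
\label{def1.2}
The \emph{enveloping algebra} of a coassociative Lie algebra $L$ is the
algebra $U(L)$, made into a bialgebra by the algebra maps $\Delta$ and
$\epsilon$ with
$$\Delta(x)=x\otimes 1+1\otimes x+\delta(x),\qquad \epsilon(x)=0
\qquad\text{for }x\in L.$$
\end{definition}

Condition (b) says that $\Delta$ preserves brackets on $L$, so it does
extend to $U(L)$. Its coassociativity follows from (a), since it can be
checked on generators. A bialgebra is \emph{connected} if $k1$ is its
only simple subcoalgebra.

\begin{definition}
\label{def1.3}
Put $\delta^0=\id$ and $\delta^{n+1}=(\delta^n\otimes\id)\delta$, and let
$L_n=\ker\delta^n$. We call $L$ \emph{locally conilpotent} if
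$L=\bigcup_n L_n$.
\end{definition}

Thus $0=L_0\subset L_1\subset\cdots$, and
\begin{equation}
\label{E1.3.1}\tag{E1.3.1}
x\in L_{n+1}\quad\Longleftrightarrow\quad \delta(x)\in L_n\otimes L.
\end{equation}

\section{Existence of the antipode}
\label{sec2}

In this section $L$ is a coassociative Lie algebra and $U=U(L)$. For
$f\in L^*$, define
$$T_f=(\id\otimes f)\delta:L\to L,\qquad T_f(x)=x_1f(x_2).$$
Applying $\id\otimes\id\otimes f$ to the coassociative law gives
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
\delta T_f=(\id\otimes T_f)\delta.
\end{equation}

\begin{lemma}
\label{lem2.1}
If $\id+T_f$ is injective for every $f\in L^*$, then $L$ is locally
conilpotent.
\end{lemma}

\begin{proof}
For $x\in L$, let $V(x)=\{T_f(x)\mid f\in L^*\}$. If
$\delta(x)=\sum_i y_i\otimes z_i$ with the $z_i$ linearly independent,
then $V(x)$ is the span of the $y_i$. So $r:=\dim V(x)$ is finite and
$\delta(x)\in V(x)\otimes L$. We prove that $x\in L_{r+1}$ by induction
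on $r$, the case $r=0$ being clear.

Let $0\neq y\in V(x)$. By \eqref{E2.0.1}, $T_gT_f=T_{g\circ T_f}$ for all
$f,g\in L^*$, so $V(y)\subset V(x)$. Moreover $y\notin V(y)$, since
$y=T_f(y)$ would give $(\id+T_{-f})(y)=0$. Hence $\dim V(y)<r$, and
$y\in L_r$ by induction. Thus $V(x)\subset L_r$, and $x\in L_{r+1}$ by
\eqref{E1.3.1}.
\end{proof}

\begin{lemma}
\label{lem2.2}
For every $f\in L^*$, any two elements of $T_f(L)$ commute.
\end{lemma}

\begin{proof}
Order a basis of $L$. Let $q\in U^*$ send each ordered monomial $e_1e_2$
of length two to $f(e_1)f(e_2)$, and all other ordered monomials to $0$.
Then $q(L)=0$, so $q(xy)=q(yx)$, and therefore $q(xy)=f(x)f(y)$, for all
$x,y\in L$. By \eqref{E1.1.1}, for $a,b\in L$,
$$0=(\id\otimes q)[\delta(a),\delta(b)]
=(a_1b_1-b_1a_1)f(a_2)f(b_2)=[T_f(a),T_f(b)].\qedhere$$
\end{proof}

We can now prove Theorem \ref{thm0.1}.

\begin{theorem}
\label{thm2.3}
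For a coassociative Lie algebra $L$ over any field, these three
conditions are equivalent:
\begin{enumerate}
\item[(a)]
$L$ is locally conilpotent;
\item[(b)]
$U(L)$ is a connected Hopf algebra;
\item[(c)]
$U(L)$ is a Hopf algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). Let $U_n$ be the span of all products
$v_1\cdots v_m$ with $m\geq 0$, $v_i\in L_{n_i}$ and
$n_1+\cdots+n_m\leq n$. Then $U_{-1}=0$, $U_0=k1$,
$U_iU_j\subset U_{i+j}$, and $U=\bigcup_n U_n$ by (a). We have
\begin{equation}
\label{E2.3.1}\tag{E2.3.1}
\Delta(u)-u\otimes 1\in U_{n-1}\otimes U
\qquad\text{for all }u\in U_n.
\end{equation}
Indeed, this holds for $u=1$, holds for $u\in L_n$ by \eqref{E1.3.1}, and
passes to products because $\Delta$ is multiplicative.

Work in the convolution algebra $(\End_k(U),*)$, whose unit is
$u\mapsto\epsilon(u)1$, and put $p=\epsilon-\id$. Since $p(1)=0$,
\eqref{E2.3.1} shows that if $\phi$ vanishes on $U_{n-1}$, then $\phi*p$
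vanishes on $U_n$. By induction $p^{*n}(U_{n-1})=0$ for all $n\geq 0$.
Hence the series $S=\sum_{n\geq 0}p^{*n}$ has only finitely many nonzero
terms on each element of $U$. By telescoping, $S$ is a two-sided
convolution inverse of $\epsilon-p=\id$, that is, an antipode.

Let $C$ be a simple subcoalgebra of $U$, and choose
$0\neq u\in C\cap U_n$ with $n$ as small as possible. By \eqref{E2.3.1},
$\Delta(u)-u\otimes 1$ lies in $(C\cap U_{n-1})\otimes U=0$. Applying
$\epsilon\otimes\id$ gives $u=\epsilon(u)1$. So $C$ contains $k1$, and
therefore $C=k1$.

(b) $\Rightarrow$ (c). There is nothing to prove.

(c) $\Rightarrow$ (a). Fix $f\in L^*$ and let $K=\ker(\id+T_f)$. By Lemma
\ref{lem2.1}, it is enough to show that $K=0$. Since $K\subset T_f(L)$,
the elements of $K$ commute by Lemma \ref{lem2.2}. By \eqref{E2.0.1},
$\id\otimes(\id+T_f)$ annihilates $\delta(K)$, so
$\delta(K)\subset L\otimes K$.

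Extend a basis of $K$ to a basis of $L$, and order it so that the
elements of $K$ come last. Define $\chi\in U^*$ on ordered monomials by
$$\chi(1)=1,\qquad \chi(e_1\cdots e_m)=f(e_1)\cdots f(e_m).$$
Let $u$ be an ordered monomial and $y$ a basis element of $K$. To put
$uy$ in order, one moves $y$ only past elements of $K$, and these commute
with $y$. Hence, by linearity,
\begin{equation}
\label{E2.3.2}\tag{E2.3.2}
\chi(uy)=\chi(u)f(y)\qquad\text{for all }u\in U,\ y\in K.
\end{equation}

Now let $y\in K$, and write $\delta(y)=y_1\otimes y_2$ with every $y_2$
in $K$. The antipode axiom reads $S(y)+y+S(y_1)y_2=0$. Applying $\chi$
and using \eqref{E2.3.2}, we obtain
$$0=\chi(S(y))+f(y)+\chi(S(y_1))f(y_2)
=\chi\bigl(S(y+T_f(y))\bigr)+f(y)=f(y).$$
Thus $f$ vanishes on $K$. It follows that $y=-T_f(y)=-y_1f(y_2)=0$ for
every $y\in K$, as required.
\end{proof}

The remark and the example below explain the choice of $\chi$. They are
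not needed for the proof.

\begin{remark}
\label{rem2.4}
For $y\in K$ one has
$$\Delta(y-f(y)1)=1\otimes(y-f(y)1)+y_1\otimes(y_2-f(y_2)1).$$
So the left ideal generated by the elements $y-f(y)1$ is a left coideal.
It is proper, since $\chi$ vanishes on it. A Hopf algebra has no nonzero
proper left ideal that is a left coideal, and the last paragraph of the
proof verifies this directly in the case at hand.
\end{remark}

\begin{example}
\label{ex2.5}
Let $L$ be abelian, with basis $\{y_{ij}\}_{1\leq i,j\leq n}$ and
$\delta(y_{ij})=\sum_s y_{is}\otimes y_{sj}$. Then $U(L)$ is the
coordinate ring of the monoid of $n\times n$ matrices, with generic
matrix $I+(y_{ij})$. Take $f(y_{11})=-1$ and $f(y_{ij})=0$ otherwise.
Then $K$ is spanned by $y_{11},\ldots,y_{n1}$, and $\chi$ is evaluation at
the singular matrix $\operatorname{diag}(0,1,\ldots,1)$. When $L$ is not
abelian, $\chi$ need not be an algebra map, but \eqref{E2.3.2} is all
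that the argument requires.
\end{example}

\end{document}
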